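# Cross validation after model search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leave-one-out cross validation is consistent for many convex regression methods in high dimensions, and it is nearly unbiased for every method. We show that it fails for best subset selection, even when the search is repeated in every fold. The setting is a sparse linear model with independent Gaussian predictors, whose number is proportional to the sample size $n$. For a large fixed penalty, the leave-one-out estimate is with high probability close to the training error, and it reports a gain from the spurious variables equal to the loss that they cause. Consequently, best subset selection tuned by leave-one-out cross validation is inconsistent for prediction. It selects order $n$ variables, and its excess prediction error stays bounded away from zero in probability, even for a pure noise response. Cross validation with a fixed number of folds is consistent in the same problem. Estimates of the degrees of freedom based on perturbations of variance $O(1/n)$ fail in the same way. The proof shows that nearly all of the search degrees of freedom come from jumps of the fit that are too large, and hence too rare, to be seen by deleting one observation.

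## 1. Introduction

Consider the Gaussian linear model
$$y=X\beta+\epsilon,\qquad \epsilon\sim N(0,I_n),\qquad X\in\mathbb R^{n\times p},$$
and the best subset estimator
$$\hat\beta\in\arg\min_b H(b;y),\qquad H(b;y)=\|y-Xb\|^2+\lambda\|b\|_0 .$$
The fit $\hat\mu=X\hat\beta$ projects $y$ onto columns that were chosen using $y$. We would like to estimate its prediction error, and to use the estimate to decide how many variables to keep. There are three standard approaches.

- **Penalty methods** such as $C_p$ count the selected variables. They omit the search degrees of freedom, which come from the discontinuities of $\hat\mu$ (Tibshirani 2015; Mikkelsen and Hansen 2018).
- **Randomization methods** repeat the search on a perturbed response (Breiman 1992; Ye 1998; Oliveira, Lei and Tibshirani 2024). Tian (2020) proves consistency of one such estimator when the selected models are small.
- **Cross validation** repeats the search on part of the data. The leave-one-out version has the smallest change in sample size. It is the benchmark in Tian's simulations, and she leaves open when out-of-sample error can be estimated in high dimensions.

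When $p$ is proportional to $n$, theory has favoured leave-one-out cross validation. It is consistent for large classes of convex estimators (Rad, Zhou and Maleki 2020; Zou, Auddy, Rad and Maleki 2024) and for gradient descent on least squares (Patil, Wu and Tibshirani 2024). A fixed number of folds, in contrast, leaves a persistent bias. The consistency proofs rest on stability of the fit.

For subset selection, experiments point the other way. Breiman and Spector (1992) found that five or ten folds select better models than leave-one-out, and Breiman (1996) attributed this to instability. Replica calculations predict that $\ell_0$ regression is unstable in the proportional regime (Sakata 2016). They also connect this kind of instability with erratic cross validation curves for nonconvex penalties (Obuchi and Sakata 2019).

The rigorous negative results that we know are of a different kind. Shao (1993) and Zhang (1993) show that leave-one-out can include superfluous variables when $p$ is fixed, but there the excess prediction error vanishes. Kearns and Ron (1999) and Nachum, Urbanke and Weinberger (2026) give lower bounds for particular classification rules.

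We prove that leave-one-out cross validation fails at first order for best subset selection, in the isotropic Gaussian model and for every limit of $p/n$. Write $\chi$ for the excess prediction error caused by the spurious variables. For large $\lambda$, with high probability,
$$\text{prediction error}\approx1+\chi,\qquad \text{leave-one-out error}\approx\text{training error}\approx1-\chi .$$
The estimate is nearly unbiased only because it is very large on rare data sets. It follows that tuning by leave-one-out cross validation is inconsistent for prediction, while tuning with ten folds is consistent.

The reason is as follows. Deleting an observation acts like adding noise of variance $1/n$ to the response. The degrees of freedom, about $\chi n$, are a weighted sum over the jumps of $\hat\mu$. If the jumps have squared length much larger than $\chi^2n$, they must be so far apart that a perturbation of this size typically meets none.

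It remains to rule out small jumps, which require many coefficients very close to the selection threshold. Chance correlations among those variables would allow a better subset, so there are few of them. This last idea is the pseudogap argument for spin glasses (Palmer and Pond 1979; Müller and Wyart 2015). That the response of a spin glass ground state consists of large jumps was derived by the replica method in Le Doussal, Müller and Wiese (2012). We use no result from that literature.

### 1.1 Organization

Section 2 states the main results. Section 3 describes the jumps of the best subset fit. Section 4 shows that small perturbations miss the search degrees of freedom. Section 5 applies this to cross validation, tuning and Tian's estimator. Section 6 discusses limitations, and Section 7 proves the lemmas.

## 2. Setup and main results

We make the following assumption throughout.

**Assumption 2.1.** The entries of $X$ are independent $N(0,1/n)$ variables, independent of $\epsilon$, and $p/n\to\gamma\in(0,\infty)$. The vector $\beta$ is deterministic, with $\|\beta\|_0=o(n)$ and $\|\beta\|^2=O(n)$.

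The signal-to-noise ratio is $\|\beta\|^2/n$, and $\beta=0$ is allowed. Write $X_j$ for the columns of $X$ and $x_i^T$ for its rows, and put $\mu=X\beta$. The prediction error of $b$ on a new observation is
$$\mathrm{Err}(b)=1+\|b-\beta\|^2/n .$$

Let $\hat\beta_k$ minimize $\|y-Xb\|^2$ subject to $\|b\|_0\le k$. A superscript $-i$ means that row $i$ is deleted and the whole search is repeated. Ties are broken by any measurable rule. Define
$$\mathrm{CV}(\lambda)=\frac1n\sum_i(y_i-x_i^T\hat\beta^{-i})^2,\qquad \mathrm{CV}_k=\frac1n\sum_i(y_i-x_i^T\hat\beta_k^{-i})^2 .$$

With $Z\sim N(0,1)$, put
$$\delta=\gamma\,P(Z^2>\lambda),\qquad \chi=\lambda\delta .$$
We first let $n\to\infty$ with $\lambda$ fixed, and then let $\lambda\to\infty$. We write $Y=o_*(\chi)$ if, for every $t>0$,
$$\lim_{\lambda\to\infty}\limsup_{n\to\infty}P(|Y|>t\chi)=0 .$$

**Theorem 2.2 (Leave-one-out misses the search).**

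(a) $\mathrm{Err}(\hat\beta)=1+\chi+o_*(\chi)$ and $\|y-\hat\mu\|^2/n=1-\chi+o_*(\chi)$.

(b) $\mathrm{CV}(\lambda)=1-\chi+o_*(\chi)$. The same holds for $\mathrm{CV}_k$ evaluated at $k=\|\hat\beta\|_0$.

Every prediction error is at least $1$. So for each sufficiently large fixed $\lambda$, $\mathrm{CV}(\lambda)$ is inconsistent for both the realized and the expected prediction error. Its mean is nevertheless exactly $E\,\mathrm{Err}(\hat\beta^{-1})$, which by (a) exceeds $1+\chi/2$ for large $\lambda$ and $n$.

For tuning, let $k$ range over $\{0,\dots,k_n\}$, where $k_n\le p$ and $\liminf k_n/n>0$.

**Theorem 2.3 (Tuning).**

(a) Let $\hat k$ minimize $\mathrm{CV}_k$. Then
$$\lim_{c\downarrow0}\ \liminf_{n\to\infty}\ P\big(\hat k\ge cn\ \text{ and }\ \mathrm{Err}(\hat\beta_{\hat k})\ge1+c\big)=1 .$$

(b) Let $\hat k$ minimize the $V$-fold cross validation error, with $V\ge2$ fixed and balanced folds. Then $\hat k/n\to0$ and $\mathrm{Err}(\hat\beta_{\hat k})\to1$ in probability.

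Part (b) is routine and is included for comparison.

### 2.1 Conventions and Gaussian tools

From now on $\lambda$ is sufficiently large, and $n$ is sufficiently large given $\lambda$. Constants $c,C$ do not depend on $n$ or $\lambda$. The symbols $o(\cdot)$ refer to $n\to\infty$. Note that $\delta\asymp\lambda^{-1/2}e^{-\lambda/2}$, so any positive power of $\chi$ is smaller than any fixed power of $1/\lambda$.

Let $G=X^TX$ and $J=G-I$. Matrix norms are operator norms. Standard union bounds show that, with probability $1-o(1/n)$, we have $\|X\|\le C$, $\max_{j,l}|J_{jl}|=o(1)$ and, for any fixed $s\le1/2$,
$$\|J_{TT}\|\le C\sqrt{s\log(1/s)}\qquad\text{for all }|T|\le sn. \tag{2.1}$$

We use Gaussian concentration and isoperimetry, and three further standard inequalities (Vershynin 2018; Chatterjee 2005). Let $W(R)=E\sup_{z\in R}\langle g,z\rangle$ be the Gaussian width of $R\subset\mathbb R^n$.

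- *Sudakov.* The set $R$ contains an $r$-net with at most $\exp(CW(R)^2/r^2)$ points.
- *Chevet.* If $A$ is a standard Gaussian $n\times m$ matrix and $\sup_R\|z\|\le r$, then $E\sup_R\|A^Tz\|\le W(R)+r\sqrt m$.
- *Sudakov–Fernique.* Of two Gaussian processes with the same mean function, the one with larger increment variances has the larger expected supremum.

## 3. The jumps of best subset selection

### 3.1 Near minimizers

Put $\xi=X^T\epsilon$ and $S^*=\{j:\xi_j^2>\lambda\}$. Let $\theta^*$ equal $\xi$ on $S^*$ and zero elsewhere. For a large constant $C_0$, define
$$\mathcal E(b)=H(b;y)-\min H(\cdot\,;y),\qquad \mathcal B=\{b:\|b-\beta\|_0\le C_0\delta n,\ \|b-\beta\|^2\le C_0\chi n\}.$$

**Lemma 3.1.**

(a) With probability $1-o(1/n)$, every $b$ with $H(b;y)\le\|\epsilon\|^2+\delta n$ lies in $\mathcal B$, and $\|\xi_U\|^2\le C\chi n$ whenever $|U|\le3C_0\delta n$. The same holds with any one row deleted.

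(b) With probability $1-o(1)$, we have $\min H\le\|\epsilon\|^2-c\delta n$ and $|\|\theta^*\|^2-\chi n|\le C\delta n$. Every $b$ with $\mathcal E(b)\le\chi^{3/2}n$ satisfies
$$|\operatorname{supp}(b)\triangle S^*|\le\delta^{6/5}n,\qquad\|b-\beta-\theta^*\|^2\le C\lambda\delta^{6/5}n .$$
Moreover, $\|J_{UU}\|\le C\sqrt\delta$ whenever $|U\setminus S^*|\le2\delta^{6/5}n$.

Theorem 2.2(a) follows by substituting $\theta=\hat\beta-\beta$ in $\|\theta\|^2$ and in $\|y-\hat\mu\|^2=\|\epsilon\|^2-2\xi^T\theta+\|X\theta\|^2$.

If $\|y'-y\|\le n^{1/4}$, a minimizer of $H(\cdot\,;y')$ has $\mathcal E(b)=o(n)$. Lemma 3.1 therefore describes the fit at all such $y'$.

The fit is a subgradient of the convex function
$$\Phi(y)=\tfrac12\big(\|y\|^2-\min_bH(b;y)\big)=\max_b\big\{\langle y,Xb\rangle-\tfrac12\|Xb\|^2-\tfrac\lambda2\|b\|_0\big\},$$
and $\|\hat\mu(y)\|\le\|y\|$. For $\omega\sim N(0,\tau I_n/n)$, define
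$$\Gamma_\tau(y)=E_\omega\Phi(y+\omega)-\Phi(y).$$
By convexity, $\Gamma_\tau$ is nonnegative and nondecreasing in $\tau$.

**Lemma 3.2.** We have $E\Gamma_\tau\le C\chi\tau$ for all $\tau\le n/\lambda$. For fixed $\tau$, we have $E\|\nabla\Gamma_\tau\|\le C_\tau\chi\sqrt n$.

### 3.2 Variables near the threshold

Let $b$ minimize $H(\cdot\,;y')$, let $S$ be its support, and put $g=X^T(y'-Xb)$. We call $S$ *optimal at* $y'$. Changing one coordinate of $b$ shows that
$$g_S=0,\qquad |b_j|\ge\sqrt\lambda-o(1)\ \ (j\in S),\qquad |g_j|\le\sqrt\lambda+o(1)\ \ (j\notin S). \tag{3.1}$$
Thus $|b_j+g_j|-\sqrt\lambda$ measures the distance of variable $j$ from the threshold.

At the sizes that matter below, the logarithm in (2.1) is of order $\lambda$, which is too large. For variables near the threshold it can be replaced by $\log\lambda$.

**Lemma 3.3.** Fix $s\in[\chi^2/\lambda,\chi^2]$. With probability at least $1-C/\lambda-o(1)$, the following holds for all $y'$ with $\|y'-y\|\le2$ and all minimizers $b$ at $y'$. If $|T|\le sn$ and
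$$\sum_{j\in T}\big(|b_j+g_j|-\sqrt\lambda\big)^2\le\lambda^2\chi^2sn,$$
then $\|J_{TT}\|\le C\sqrt{s\log\lambda}$.

We fix the parameters
$$\eta=\lambda^{-1/50},\qquad w=\chi\lambda^{-1/20},\qquad a=w^2\log^2\lambda,\qquad s_0=\chi^2\lambda^{-1/5}.$$

**Lemma 3.4 (Pseudogap).** With probability at least $1-C/\lambda-o(1)$, every minimizer $b$ at every $y'$ with $\|y'-y\|\le2$ satisfies
$$\#\{j:0<|b_j|\le(1+2w)\sqrt\lambda\}\le an .$$

For hard thresholding in an orthogonal design this count would be of order $\chi wn$, which is much larger than $an$.

Call $(X,y)$ *regular* if $\|\epsilon\|^2=n+o(n)$ and the conclusions of Section 2.1 and Lemmas 3.1, 3.3 (with $s=s_0$) and 3.4 hold. This has probability at least $1-C/\lambda-o(1)$.

### 3.3 Small jumps

We now construct a vector field of small norm that has almost the same small jumps as $\hat\mu$. Let $\varphi$ be a smooth odd function with $0\le\varphi(t)\le t$ for $t\ge0$ and $|\varphi'|\le C/w$, such that
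$$\varphi(t)=t\ \text{ for }0\le t\le(1+w)\sqrt\lambda,\qquad \varphi(t)=0\ \text{ for }t\ge(1+2w)\sqrt\lambda .$$
For $|S|\le n/2$, let $P_S$ project onto the columns in $S$, and let $b^S(y)$ be the least squares coefficients. Define
$$V_S(y)=\sum_{j\in S}\varphi\big(b^S_j(y)\big)X_j .$$

**Proposition 3.5.** Let $(X,y)$ be regular, let $\|y'-y\|\le2$, and let $S$ be optimal at $y'$. Then, at $y'$,
$$\|V_S\|\le\chi\sqrt{\lambda n},\qquad \operatorname{div}V_S\ge-\eta\chi n .$$
Suppose that $S'\ne S$ is also optimal at $y'$, and put $u=(P_S-P_{S'})y'$. Then $\|u\|^2\ge\lambda|S\triangle S'|/2$, and
$$\langle V_S-V_{S'},u\rangle\ge\begin{cases}(1-\eta)\|u\|^2&\text{if }|S\triangle S'|\le s_0n,\\ -\eta\|u\|^2&\text{in all cases.}\end{cases}$$

*Proof.* We have $\operatorname{div}V_S=\sum_{j\in S}\varphi'(b^S_j)$. Lemma 3.4 gives $\operatorname{div}V_S\ge-Can/w$ and $\|V_S\|^2\le C\lambda an$, which imply the first two bounds.

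Let $(b,g)$ and $(b',g')$ correspond to $S$ and $S'$. Put $T=S\triangle S'$, $L=S\cap S'$, $d=(b-b')_T$ and $z=(g'-g)_T$. Since $X^Tu=g'-g$ vanishes on $L$, we have $u=(I-P_L)X_Td$. Hence
$$z=(I+D)d,\qquad \|u\|^2=d^T(I+D)d,\qquad D=J_{TT}-X_T^TP_LX_T .$$
Lemma 3.1(b) with $U=S\cup S'$ gives $\|X_T^TP_LX_T\|\le C\delta$ and $\|D\|\le C\sqrt\delta$.

For $j\in S\setminus S'$ we have $(d_j,z_j)=(b_j,g'_j)$. For $j\in S'\setminus S$ we have $(d_j,z_j)=-(b'_j,g_j)$. By (3.1), $|z_j|\le\sqrt\lambda+o(1)$ and $|d_j|\ge\sqrt\lambda-o(1)$. Therefore
$$\big||d_j|-\sqrt\lambda\big|\vee\big||z_j|-\sqrt\lambda\big|\le|(Dd)_j|+o(1). \tag{3.2}$$
In particular $\|d\|^2$ and $\|u\|^2$ both equal $\lambda|T|(1+O(\sqrt\delta))$. Also
$$\langle V_S-V_{S'},u\rangle=\sum_{j\in T}\varphi(d_j)z_j\ge\sum_{j\in T}\varphi(d_j)d_j-\|D\|\|d\|^2 .$$
The last sum is nonnegative, which proves the bound valid in all cases.

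Now let $|T|\le s_0n$. By (2.1), $\|D\|\le C\sqrt{s_0\lambda}$. For $j\in T$, the number $|b_j+g_j|$ equals $|d_j|$ or $|z_j|$, so (3.2) verifies the hypothesis of Lemma 3.3. That lemma improves the bound to $\|D\|\le C\sqrt{s_0\log\lambda}$. Using (3.2) again,
$$\sum_{j\in T}\big(d_j^2-\varphi(d_j)d_j\big)\le\frac C{w^2}\sum_{j\in T}\big(|d_j|-\sqrt\lambda\big)^2\le C\lambda^{-1/10}(\log\lambda)\|d\|^2 .$$
This proves the remaining bound. ∎

## 4. Randomization and the search degrees of freedom

For $\omega\sim N(0,\tau I_n/n)$, put $\bar\mu(y)=E_\omega\hat\mu(y+\omega)$. This is the gradient of a smooth convex function. The perturbation estimate of the degrees of freedom is
$$\widehat{\mathrm{df}}_\tau(y)=\operatorname{div}\bar\mu(y)=\frac n\tau E_\omega\langle\hat\mu(y+\omega),\omega\rangle\ge0 .$$
By Lemma 3.1, the true degrees of freedom $E\langle\hat\mu,\epsilon\rangle$ are asymptotic to $\chi n$ in our iterated limit.

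**Theorem 4.1.** For every fixed $\tau>0$, we have $\widehat{\mathrm{df}}_\tau(y)/n=o_*(\chi)$ and $\Gamma_\tau(y)=o_*(\chi)$.

The proof uses a one-sided form of Stein's identity for discontinuous fields. Write $\hat S$ for the optimal set.

**Lemma 4.2.** Fix $X$. Let $\psi\ge0$ be Lipschitz with compact support, on which all optimal sets have size at most $n/2$. For $|S|\le n/2$, let $F_S:\mathbb R^n\to\mathbb R^n$ be locally Lipschitz. Suppose that
$$\langle F_S(y)-F_{S'}(y),(P_S-P_{S'})y\rangle>0$$
whenever $S\ne S'$ are both optimal at some $y\in\operatorname{supp}\psi$. Then
$$E_\epsilon\big[\psi\,(\operatorname{div}F_S)|_{S=\hat S}\big]\le E_\epsilon\langle F_{\hat S},\psi\epsilon-\nabla\psi\rangle .$$

*Proof of Theorem 4.1.* Convexity gives $\Gamma_\tau\le\tau\widehat{\mathrm{df}}_\tau/n$, so it suffices to treat $\widehat{\mathrm{df}}_\tau$. Constants may now depend on $\tau$.

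We move the response slightly towards its own fit, as in the contact set argument of Alexandrov, Bakelman and Pucci. This takes it away from the large jumps and hardly changes its law. Put
$$K=\lambda^{-1/10}/\chi,\qquad\kappa=K/n,\qquad\rho=\sqrt{1+\kappa},\qquad y_S=(y+\kappa P_Sy)/\rho,\qquad\tilde y=y_{\hat S}.$$
Expanding the squares shows that, up to a term not depending on $b$,
$$H(\rho b;\,y_S+\omega)=H(b;\,y+\rho\omega)+\kappa\|Xb-P_Sy\|^2 . \tag{4.1}$$

**Step 1: $\tilde y$ has nearly the law of $y$.** Fix $X$. By (4.1) with $\omega=0$, the map $y\mapsto\tilde y$ preserves the optimal set wherever the minimizer is unique. On that set it is injective and piecewise linear, with Jacobian at least $\rho^{-n}\ge e^{-K/2}$.

With probability $1-o(1)$, we have $\langle y,\epsilon\rangle=n+o(n)$ and $\langle\hat\mu,\epsilon\rangle\le C\chi n$. Since $\tilde y-y=\kappa(\hat\mu-y/2)+O(\kappa^2\|y\|)$, the logarithm of the ratio of the $N(\mu,I)$ densities at $\tilde y$ and at $y$ is then
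$$-\langle\epsilon,\tilde y-y\rangle-o(1)\ge K/2-CK\chi-o(1).$$
A change of variables gives, for all measurable $A$,
$$P\big((X,y)\in A\big)\ge e^{-C\lambda^{-1/10}}P\big((X,\tilde y)\in A\big)-o(1). \tag{4.2}$$
It therefore suffices to bound $\widehat{\mathrm{df}}_\tau(\tilde y)$.

**Step 2: a field with the same large jumps as $\hat\mu$.** Let $Q_S(y)=\bar\mu(y_S)/\rho$. The matrix $\nabla\bar\mu$ is positive semidefinite, and $y_S-y_{S'}$ is a positive multiple of $u=(P_S-P_{S'})y$. Hence
$$\operatorname{div}Q_S\ge\tfrac12\widehat{\mathrm{df}}_\tau(y_S),\qquad\langle Q_S-Q_{S'},u\rangle\ge0. \tag{4.3}$$

Let $S$ be optimal at $y$, and put $m_\omega=\hat\mu(y_S+\omega)/\rho$, so that $Q_S=E_\omega m_\omega$. Comparing the minimizer of (4.1) with $b^S(y)$ gives
$$\tfrac\kappa2\|m_\omega-P_Sy\|^2\le\Phi(y+\rho\omega)-\Phi(y)-\rho\langle\omega,P_Sy\rangle .$$
Thus $E_\omega\|m_\omega-P_Sy\|^2\le2\Gamma_{2\tau}(y)/\kappa$.

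Let $\psi_2$ be $2-\Gamma_{2\tau}/(\lambda^{3/5}\chi)$, truncated to $[0,1]$. On its support,
$$E_\omega\|m_\omega-P_Sy\|^2\le4\lambda^{7/10}\chi^2n . \tag{4.4}$$
Lemma 3.2 gives
$$P(\psi_2<1)\le C\lambda^{-3/5},\qquad E\|\nabla\psi_2\|\le C\lambda^{-3/5}\sqrt n. \tag{4.5}$$

**Step 3: Stein's inequality.** Given $X$, let $\mathcal Y$ be the set of regular responses, and put $\psi_1(y)=(1-\operatorname{dist}(y,\mathcal Y))_+$. Define
$$N_S=Q_S-P_Sy+V_S,\qquad F_S=\psi_2N_S+3\eta(P_Sy-\mu).$$
Suppose that $S\ne S'$ are optimal at a point of $\operatorname{supp}\psi_1$ where $\psi_2>0$.

- If $|S\triangle S'|\le s_0n$, then (4.3) and Proposition 3.5 give $\langle N_S-N_{S'},u\rangle\ge-\eta\|u\|^2$.
- Otherwise $\|u\|^2\ge\lambda^{4/5}\chi^2n/2$. By (4.4), $Q_S-P_Sy$ and $Q_{S'}-P_{S'}y$ have norm at most $C\lambda^{-1/20}\|u\|$. Proposition 3.5 then gives $\langle N_S-N_{S'},u\rangle\ge-2\eta\|u\|^2$.

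So $\langle F_S-F_{S'},u\rangle\ge\eta\|u\|^2>0$ at every tie in $\operatorname{supp}\psi_1$, and Lemma 4.2 applies with $\psi=\psi_1$.

We bound its terms on $\operatorname{supp}\psi_1$, with $S=\hat S$. On $\operatorname{supp}\psi_2$ we have $\|N_S\|\le C\chi\sqrt{\lambda n}$. The vectors $V_S$, $P_Sy-\mu$ and $m_\omega-P_Sy$ lie in spans of at most $2C_0\delta n$ columns. For the last vector we exclude the event $\|\omega\|>n^{1/4}/2$, whose contribution is negligible. By Lemma 3.1(a) and (2.1), the projection of $\epsilon$ on any such span has norm at most $C\sqrt{\chi n}$. Together with (4.4), this gives
$$|\langle F_S,\epsilon\rangle|\le C\chi^{3/2}\sqrt\lambda\,n+C\eta\chi n\le C\eta\chi n .$$
Also $|\langle F_S,\nabla\psi_1\rangle|=O(\sqrt n)$. Since $|S|\le C\delta n\le\eta\chi n$,
$$\operatorname{div}F_S\ge\tfrac12\psi_2\,\widehat{\mathrm{df}}_\tau(\tilde y)-2\eta\chi n-C\chi\sqrt{\lambda n}\,\|\nabla\psi_2\| .$$
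Apply Lemma 4.2, integrate over $X$, and use (4.5):
$$E\big[\mathbf 1_{\rm regular}\,\psi_2\,\widehat{\mathrm{df}}_\tau(\tilde y)\big]\le C\eta\chi n+C\lambda^{-1/10}\chi n\le C\eta\chi n .$$
By Markov's inequality and (4.5), $\widehat{\mathrm{df}}_\tau(\tilde y)\le\sqrt\eta\,\chi n$ with probability at least $1-C\sqrt\eta-o(1)$. Now apply (4.2). ∎

## 5. Further properties and applications

### 5.1 Leave-one-out cross validation

Let $H^{-i}$ be the criterion without row $i$. Both $\hat\beta^{-i}$ and $\hat\beta^{-i}_k$, with $k=\|\hat\beta\|_0$, are vectors $b^{(i)}$ satisfying
$$H^{-i}(b^{(i)})\le H^{-i}(\hat\beta). \tag{5.1}$$
We use only this property. Put $e_i=y_i-x_i^Tb^{(i)}$ and $r_i=y_i-x_i^T\hat\beta$.

**Lemma 5.1.** There are variables $R_i\ge0$, with moments of each order bounded uniformly in $i$, $n$ and $\lambda$, such that with probability at least $1-C/\lambda-o(1)$,
$$|e_i-\epsilon_i|\le\sqrt\chi\,(\lambda+R_i)\qquad\text{for all }i.$$

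*Proof of Theorem 2.2(b).* By part (a), it suffices to show that $n^{-1}\sum_i(e_i^2-r_i^2)=o_*(\chi)$.

Let $f(h)=\Phi(y+h)-\Phi(y)-\langle\hat\mu,h\rangle$. This function is convex and nonnegative, $f(0)=0$, and $E_\omega f(\omega)=\Gamma_\tau$. By the definition of $\Phi$,
$$f(h)\ge\langle h,X(b^{(i)}-\hat\beta)\rangle-\tfrac12\mathcal E(b^{(i)}).$$
By (5.1), $0\le\mathcal E(b^{(i)})\le e_i^2-r_i^2$. Let $v_i$ be the $i$th coordinate vector, and take $h=-(e_i+r_i)v_i$. We obtain
$$0\le e_i^2-r_i^2\le2\sum_\pm f(\pm2|e_i|v_i). \tag{5.2}$$

Work on the event of Lemma 5.1, and put $A_i=\sqrt\chi(\lambda+R_i)$. The rows with $A_i>1$ contribute at most $n^{-1}\sum_i(|\epsilon_i|+A_i)^2A_i^4$. This has mean at most $C\lambda^4\chi^2$, so it is $o_*(\chi)$.

With probability $1-o(1)$, we have $\max_i|\epsilon_i|\le\log n$ and $\|\epsilon\|/\sqrt n\in[1/2,2]$. By (5.2), the other rows then contribute at most
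$$Y=\frac2n\sum_i\sum_\pm f\big(\pm(2|\epsilon_i|+2)v_i\big)\mathbf 1\{|\epsilon_i|\le\log n\}.$$

Condition on the Gram matrix of $(X,\epsilon)$, which determines $\|\epsilon\|$ and every $\Gamma_\tau$. The law of $(X,\epsilon)$ is invariant under rotations of $\mathbb R^n$. So in the conditional mean of $Y$ we may replace $v_i$ by an independent uniform unit vector $v$, and $\epsilon_i$ by $\langle\epsilon,v\rangle$.

Write $v=\omega/\|\omega\|$ with $\omega\sim N(0,I/n)$. Decompose $\omega=\omega_\perp+\zeta q$, where $q=\epsilon/(\sqrt n\|\epsilon\|)$, $\zeta\sim N(0,1)$, and $\omega_\perp$ is independent of $\zeta$. The event $\|\omega\|\in[1/2,2]$ is independent of $v$ and has probability at least $1/2$. Since $f$ increases along rays, the conditional mean of $Y$ is at most
$$C\sum_{1\le j\le5\log n}E_\omega\big[f(Cj\omega)\mathbf 1\{j-1\le|\zeta|<j\}\big].$$

By convexity, $2f(t\omega)\le f(2t\omega_\perp)+f(2t\zeta q)$. Jensen's inequality gives $Ef(2t\omega_\perp)\le\Gamma_{4t^2}$. For $|\zeta|<j$, monotonicity along rays and Jensen's inequality give
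$$f(2t\zeta q)\le\sum_\pm f(\pm2tjq)\le C\,E_Zf(2tjZq)\le C\,\Gamma_{4t^2j^2}.$$
The conditional mean of $Y$ is therefore at most
$$C\sum_{1\le j\le5\log n}e^{-(j-1)^2/2}\,\Gamma_{Cj^4}.$$
Each fixed term is $o_*(\chi)$ by Theorem 4.1. By Lemma 3.2, the terms with $j>j_0$ have total mean at most $C\chi\sum_{j>j_0}j^4e^{-(j-1)^2/2}$. Letting $j_0\to\infty$ shows that the whole sum is $o_*(\chi)$. Markov's inequality, applied conditionally, gives $Y=o_*(\chi)$. ∎

### 5.2 Choosing the subset size

*Proof of Theorem 2.3.* (a) Fix $t>0$. By Theorem 2.2(b), we can fix $\lambda$ so large that, with probability at least $1-t-o(1)$, the size $k=\|\hat\beta\|_0$ is at most $k_n$ and $\mathrm{CV}_k\le1-\chi/2$.

For every $k$, adding the optimality inequalities for $\hat\beta_k$ and $\hat\beta_k^{-i}$ gives $(y_i-x_i^T\hat\beta_k)^2\le(y_i-x_i^T\hat\beta_k^{-i})^2$. Hence, on that event,
$$\|y-X\hat\beta_{\hat k}\|^2\le n\,\mathrm{CV}_{\hat k}\le(1-\chi/2)n .$$
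The triangle inequality gives $\|X(\hat\beta_{\hat k}-\beta)\|\ge c\chi\sqrt n$, so $\mathrm{Err}(\hat\beta_{\hat k})\ge1+c\chi^2$.

A union bound gives, for fixed $s\le1/2$ and with probability tending to one,
$$\max_{|U|\le sn}\|P_U\epsilon\|^2\le Cs\log(1/s)\,n . \tag{5.3}$$
The residual sum of squares of $\hat\beta_{\hat k}$ is at least $\|\epsilon\|^2-\|P_U\epsilon\|^2$, where $U=\operatorname{supp}(\hat\beta_{\hat k}-\beta)$. So $\hat k/n$ is bounded below by a positive number depending only on $\lambda$. Since $t$ was arbitrary, (a) follows.

(b) The following two facts hold with probability tending to one, for the full sample and, after rescaling, for each training sample.

1. If $k=o(n)$ and $\|b\|_0\le k$, then $\|\hat\beta_k-\beta\|\le C\|b-\beta\|+o(\sqrt n)$, uniformly in $b$ and $k$. This follows from
$$\|X(\hat\beta_k-\beta)\|^2\le\|X(b-\beta)\|^2+2\langle\epsilon,X(\hat\beta_k-b)\rangle,$$
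together with (5.3) and (2.1).
2. For each $t>0$ there is $c_t>0$ such that $\mathrm{Err}(\hat\beta_k)\ge1+c_t$ for all $k\ge tn$. Indeed, Lemma 3.1 with a large $\lambda$ provides a vector with at most $tn$ nonzero entries and residual sum of squares at most $\|\epsilon\|^2-c\delta n$. Now use the triangle inequality as in (a).

Given a training sample, the mean squared validation error is the prediction error times a normalized chi-square variable with about $n/V$ degrees of freedom. Their ratio therefore tends to one uniformly in $k$.

Compare $\hat k$ with $k=\|\beta\|_0$ and use fact 1. This shows that every training fit of size $\hat k$ has prediction error tending to one. Fact 2 then gives $\hat k/n\to0$. Finally apply fact 1 to the full sample, with $b$ equal to one of the training fits. ∎

### 5.3 Relation to Tian's estimator

For $\omega\sim N(0,\alpha I)$, let $S_\omega$ be optimal at $y+\omega$. The averaged estimator of Tian (2020) is
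$$\widehat{\mathrm{Err}}_\alpha=E_\omega\big[\|y-\omega/\alpha-P_{S_\omega}y\|^2+2|S_\omega|\big]-n/\alpha .$$
Its target is the in-sample error. By Lemma 3.1, the realized in-sample error per observation is $1+\|\hat\mu-\mu\|^2/n=1+\chi+o_*(\chi)$.

**Corollary 5.2.** If $\alpha=\tau/n$ with $\tau$ fixed, then $\widehat{\mathrm{Err}}_\alpha/n=1-\chi+o_*(\chi)$.

*Proof.* Since $P_{S_\omega}y=\hat\mu(y+\omega)-P_{S_\omega}\omega$,
$$\widehat{\mathrm{Err}}_\alpha=E_\omega\|y-P_{S_\omega}y\|^2+2\widehat{\mathrm{df}}_\tau+2E_\omega\big[|S_\omega|-\omega^TP_{S_\omega}\omega/\alpha\big].$$
By Lemma 3.1, the first term divided by $n$ is $1-\chi+o_*(\chi)$. Apart from a negligible event, $S_\omega$ is one of at most $e^{\delta n}$ sets that do not depend on $\omega$, each of size at most $2\delta n$. The last term is therefore $O(\delta n)$. Theorem 4.1 handles the middle term. ∎

Thus exact averaging over the randomization does not permit $\alpha$ to be as small as $1/n$. This does not conflict with Tian's theorem, which takes $\alpha=n^{-1/4}$ and smaller models.

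## 6. Discussion

Repeating the model search in every fold makes leave-one-out cross validation nearly unbiased. For best subset selection, it does not make the estimate accurate on typical data. The resulting overfitting has a cost of constant order, which a fixed number of folds avoids. This gives a rigorous form of the ordering that Breiman and Spector observed.

The results have the following limits.

- They are asymptotic, and the exponents were chosen for convenience. The constant $c$ in Theorem 2.3(a) depends on the desired probability, and our proof gives a very small value. We do not determine the limiting excess error.
- Theorem 2.2 concerns large fixed penalties. We do not describe the leave-one-out estimate for moderate penalties or dense signals.
- The proof uses exact minimization and independent Gaussian predictors. It does not cover forward stepwise regression or correlated designs.
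- We do not locate the number of folds at which tuning begins to fail.

## 7. Proof of the lemmas

### Proof of Lemma 3.1

Given $\epsilon$, the $\xi_j$ are independent $N(0,\|\epsilon\|^2/n)$ variables. For fixed $t\geq 1$, with exponentially high probability,
$$\sum_j(\xi_j^2-t)_+\le CnP(Z^2>t).$$
Taking $t=\lambda$ gives the bound on $\|\xi_U\|^2$.

Put $\theta=b-\beta$ and $U=\operatorname{supp}\theta$. Since $\|\beta\|_0=o(n)$,
$$H(b;y)-\|\epsilon\|^2=\sum_{j\in U}\big[(\theta_j-\xi_j)^2+\lambda-\xi_j^2\big]+\theta^TJ\theta+o(n). \tag{7.1}$$
Suppose that the left side is at most $\delta n$. Then $|U|\le2n/\lambda$, so $\nu=\|J_{UU}\|\le1/2$ by (2.1). Minimizing the quadratic in $\theta$ gives, for each $t$,
$$(1-\nu)\lambda|U|\le\|\xi_U\|^2+2\delta n\le t|U|+\sum_j(\xi_j^2-t)_++2\delta n .$$
Taking $t=\lambda/4$ gives $|U|\le Ce^{-\lambda/8}n$, and hence $\nu\le1/\lambda$. Taking $t=\lambda-2$ then gives $|U|\le C\delta n$. Now (7.1) gives $\|\theta\|^2\le C\chi n$. Deleting a row changes none of these estimates. This proves (a).

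For $b\in\mathcal B$, (2.1) gives $|\theta^TJ\theta|\le C\chi^{3/2}n$. The law of large numbers gives the stated value of $\|\theta^*\|^2$, and shows that $\beta+\theta^*\in\mathcal B$. By (7.1),
$$H(\beta+\theta^*;y)\le\|\epsilon\|^2-\sum_j(\xi_j^2-\lambda)_++C\chi^{3/2}n\le\|\epsilon\|^2-c\delta n .$$
If $\mathcal E(b)\le\chi^{3/2}n$, then $b\in\mathcal B$. Comparison with $\beta+\theta^*$ in (7.1) gives
$$\sum_{j\in U}(\theta_j-\xi_j)^2+\sum_{j\in U\triangle S^*}|\xi_j^2-\lambda|\le C\chi^{3/2}n .$$
At most $C\delta^{5/4}n$ indices have $|\xi_j^2-\lambda|\le\delta^{1/4}$. So $|U\triangle S^*|\le C\lambda^{3/2}\delta^{5/4}n$, and both bounds on $b$ follow.

Finally, $G=\xi\xi^T/\|\epsilon\|^2+\tilde X^T\tilde X$, where $\tilde X$ is an $(n-1)\times p$ matrix of $N(0,1/n)$ entries independent of $(\epsilon,\xi)$. We may assume $U\supset S^*$. There are at most $e^{\delta n}$ such sets, each of size at most $2\delta n$. On these sets the first matrix has norm at most $C\chi$. By a union bound, the second is within $C\sqrt\delta$ of the identity. ∎

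### Proof of Lemma 3.2

Put $\sigma^2=1+1/\lambda$. The function $t\mapsto\Phi(\mu+t\epsilon)$ is convex, so for $\tau\le n/\lambda$,
$$E\Gamma_\tau=E\Phi\big(\mu+\sqrt{1+\tau/n}\,\epsilon\big)-E\Phi(\mu+\epsilon)\le\frac\tau n\,E\big|\langle\hat\mu(\mu+\sigma\epsilon)-\mu,\epsilon\rangle\big| .$$
Dividing the response by $\sigma$ gives the same model with penalty $\lambda/\sigma^2\ge\lambda-1$. By Lemma 3.1, the last inner product is at most $C\chi n$ with probability $1-o(1)$. The exceptional event contributes $o(n)$, because $\|\hat\mu(z)\|\le\|z\|$. This proves the first claim.

For the second claim, note that $\nabla\Gamma_\tau=E_\omega[\hat\mu(y+\omega)-\hat\mu(y)]$ almost everywhere. We integrate along a path, in the manner of Maurey and Pisier. Let $\Phi_0$ be a mollification of $\Phi$, and put $y_t=y+t\omega$ and $\epsilon_t=y_t-\mu$. Then
$$E\|\nabla\Phi_0(y+\omega)-\nabla\Phi_0(y)\|\le\int_0^1E\|\nabla^2\Phi_0(y_t)\omega\|\,dt .$$

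Given $X$ and $y_t$, the vector $\omega$ is Gaussian, with covariance at most $\tau I/n$ and mean of norm at most $\tau\|\epsilon_t\|/n$. The Frobenius norm of a positive semidefinite matrix is at most its trace. The integrand is therefore at most $E[q\operatorname{tr}\nabla^2\Phi_0(y_t)]$, where $q=\sqrt{\tau/n}+\tau\|\epsilon_t\|/n$. Gaussian integration by parts turns this into
$$E\Big\langle\nabla\Phi_0(y_t)-\mu,\ \frac{q\,\epsilon_t}{1+t^2\tau/n}-\nabla q\Big\rangle .$$
Now remove the mollification. With probability $1-o(1)$, uniformly in $t$, we have $q\le C_\tau/\sqrt n$ and $|\langle\hat\mu(y_t)-\mu,\epsilon_t\rangle|\le C\chi n$. Also $\|\nabla q\|\le\tau/n$. The expression is thus at most $C_\tau\chi\sqrt n+o(\sqrt n)$. ∎

### Proof of Lemma 3.3

Put $\varrho=\lambda^2\chi$, and let $S_\beta$ be the support of $\beta$.

**Reduction to a fit that omits $T$.** Suppose that $T$ satisfies the hypothesis. Let $b^\circ$ be $b$ with its coordinates in $T$ set to zero. By (2.1), $\|J_{TT}\|\le C\chi\sqrt\lambda$. Therefore
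$$H(b^\circ;y')-H(b;y')=\|X_Tb_T\|^2-\lambda|T\cap S|\le C\lambda^{3/2}\chi sn,$$
and $X_T^T(y'-Xb^\circ)=b_T+g_T+J_{TT}b_T$. Replacing $y'$ by $y$, we obtain
$$b^\circ_T=0,\qquad\mathcal E(b^\circ)\le\varrho sn,\qquad\operatorname{dist}\big(X_T^T(y-Xb^\circ),\{\pm\sqrt\lambda\}^T\big)\le\varrho\sqrt{sn}. \tag{7.2}$$
These properties pass to subsets of $T$, and $\|J_{S_\beta S_\beta}\|=o(1)$. So it suffices to prove that
$$\|J_{TT}\|+\|J_{TS_\beta}\|\le C\sqrt{s\log\lambda}$$
for all $T$ that are disjoint from $S_\beta$, have size at most $sn$, and satisfy (7.2) for some $b^\circ$.

**The near-optimal residuals have small width.** Let $\mathcal R=\{y-Xb:\mathcal E(b)\le2\varrho sn\}$. By Lemma 3.1, $\mathcal R$ lies within $C\sqrt{\chi n}$ of $\epsilon$.

For every $b$, we have $\Phi(y+\omega)\ge\Phi(y)-\mathcal E(b)/2+\langle\omega,Xb\rangle$. Hence $\sqrt{\tau/n}\,W(\mathcal R)\le\varrho sn+\Gamma_\tau$. Take $\tau=\lambda^2sn$. By Lemma 3.2, $\Gamma_\tau\le\lambda\chi\tau$ with probability at least $1-C/\lambda$. In that case
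$$W(\mathcal R)\le2\varrho\sqrt s\,n . \tag{7.3}$$

**A union bound.** Fix $T$ disjoint from $S_\beta$, with $1\le m=|T|\le sn$. Condition on $\epsilon$ and the columns outside $T$. This determines $y$ and the set
$$\mathcal R_T=\Big\{y-Xb:\ b_T=0,\ H(b;y)\le\min_{b'_T=0}H(b';y)+\varrho sn\Big\}.$$
If (7.2) holds, then $y-Xb^\circ\in\mathcal R_T\subset\mathcal R$. We may therefore restrict attention to values of the conditioning variables for which:

- $\mathcal R_T$ obeys the width bound (7.3) and lies within $C\sqrt{\chi n}$ of $\epsilon$;
- $\|\epsilon\|^2=n+o(n)$, $\|X_{S_\beta}\|\le2$ and $\|\xi_{S_\beta}\|\le C\sqrt{\chi n}$.

By Sudakov's inequality, $\mathcal R_T$ has a $\varrho\sqrt n$-net with at most $e^{Csn}$ points. For a point $r_0$ of the net, let $\Pi$ project onto $r_0^\perp$, and consider three events.

- **(A)** Some $r\in\mathcal R_T$ with $\|r-r_0\|\le\varrho\sqrt n$ has $\|X_T^T(r-r_0)\|>\lambda\varrho\sqrt{sn}$.
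- **(B)** The vector $X_T^Tr_0$ is within $2\lambda\varrho\sqrt{sn}$ of $\{\pm\sqrt\lambda\}^T$.
- **(C)** $\|X_T^T\Pi X_T-I\|+\|X_T^T\Pi X_{S_\beta}\|>C_1\sqrt{s\log\lambda}$.

By Chevet's inequality, the supremum in (A) has mean at most $3\varrho\sqrt{sn}$. It is $\varrho$-Lipschitz in the standardized entries of $X_T$. So (A) has probability at most $e^{-\lambda^2sn/4}$. There are at most $e^{C\lambda sn}$ pairs $(T,r_0)$, so with probability $1-o(1)$ the event (A) never occurs.

The coordinates of $X_T^Tr_0$ are independent centered normal variables with variance $1+O(\sqrt\chi)$. The region in (B) has volume at most $(\lambda\varrho)^me^{Csn}$, and the density on it is at most $e^{-\lambda m/2+Csn}$. Since $\lambda\varrho e^{-\lambda/2}\le C\lambda^3\chi^2\le C\lambda^4s$, the expected number of pairs $(T,r_0)$ for which (B) occurs is at most
$$\sum_{m\le sn}\binom pm(C\lambda^4s)^me^{Csn}\le e^{Csn\log\lambda}.$$

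Event (C) depends on $\Pi X_T$, so it is independent of (B). By the usual singular value bounds for Gaussian matrices, it has probability at most $\exp(-cC_1^2sn\log\lambda)$. For a large constant $C_1$, with probability $1-o(1)$, no pair satisfies both (B) and (C).

If (7.2) holds and (A) never occurs, then (B) occurs for some $r_0$, and so (C) fails for that $r_0$. It remains to restore the component along $r_0$. We have $\|X_T^Tr_0\|\le C\sqrt{\lambda sn}$ and $\|X_{S_\beta}^Tr_0\|\le C\sqrt{\chi n}$. This component thus adds at most $C\lambda s+C\sqrt{\lambda s\chi}\le\sqrt s$ to the norms. ∎

### Proof of Lemma 3.4

Put $N=\lfloor an\rfloor$. We first show that, with probability $1-o(1)$,
$$\sum_{j\ne l\in A}|G_{jl}|\ge cN^2/\sqrt n\qquad\text{for all }|A|=N. \tag{7.4}$$
For fixed $A$, each $|G_{jl}|$ exceeds $c'/\sqrt n$ with probability at least $0.99$, for a small constant $c'$. By Markov's inequality, with probability at least $1/2$ the sum exceeds $2cN^2/\sqrt n$ and $\|X\|\le C$. On $\{\|X\|\le C\}$ the sum is $CN$-Lipschitz for the Frobenius norm. By Gaussian isoperimetry, the probability that $\|X\|\le C$ and the sum is below $cN^2/\sqrt n$ is at most $e^{-c''N^2}$. A union bound over at most $2^p$ sets proves (7.4).

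Suppose that the conclusion of the lemma fails, and choose a set $A$ of $N$ of the indices being counted. Define $B_{jl}=b_jb_lG_{jl}/\lambda$ for $j\ne l$ in $A$, and $B_{jj}=0$. Write $B_j$ for the rows of $B$. Lemma 3.3 with $s=a$, together with (3.1) and (7.4), gives
$$\|B\|\le\nu:=C\sqrt{a\log\lambda},\qquad\sum_j\|B_j\|\ge cN\sqrt a,\qquad\max_{j,l}|B_{jl}|=o(1).$$

Setting the coefficients in any $T\subset A$ to zero cannot lower the criterion. So $\|X_Tb_T\|^2\ge\lambda|T|$, and hence $\mathbf 1_T^TB\mathbf 1_T\ge-5w|T|$. As $B$ has zero diagonal, independent random rounding extends this to
$$z^TBz\ge-5w\|z\|_1\qquad\text{for all }z\in[0,1]^A. \tag{7.5}$$

Let $\zeta$ have independent Bernoulli($q$) coordinates, where $q=c_1/\log\lambda$. Put $h=B\zeta$ and $\zeta'_j=q\mathbf 1\{h_j<0\}$, and take $z=(\zeta+\zeta')/2$. Then $E\|z\|_1\le qN$. Writing $h_j^-$ for the negative part,
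$$4E[z^TBz]\le2q^2\nu N-2q\sum_jEh_j^- .$$
The Berry–Esseen bound gives $E|h_j-Eh_j|\ge c\sqrt q\|B_j\|-o(1)$. Also $\sum_j|Eh_j|\le q\nu N$. Therefore
$$\sum_jEh_j^-\ge\sum_j\Big(\tfrac12E|h_j-Eh_j|-|Eh_j|\Big)\ge c\sqrt{qa}\,N-q\nu N-o(N).$$
Substitution in (7.5) gives $20w\ge c\sqrt{qa}-4q\nu-o(1)$. For a small constant $c_1$ this implies $w\ge c\sqrt{a/\log\lambda}=cw\sqrt{\log\lambda}$, which is false for large $\lambda$. ∎

### Proof of Lemma 4.2

Let $H_S(y)=\|y-P_Sy\|^2+\lambda|S|$. Define weights $\pi_S\propto e^{-tH_S}$ over $|S|\le n/2$, and put $F=\sum_S\pi_SF_S$. Since $\nabla H_{S'}-\nabla H_S=2(P_S-P_{S'})y$,
$$\operatorname{div}F=\sum_S\pi_S\operatorname{div}F_S+t\sum_{S,S'}\pi_S\pi_{S'}\langle F_S-F_{S'},(P_S-P_{S'})y\rangle .$$

For $S\ne S'$, consider the points of $\operatorname{supp}\psi$ where the inner product is nonpositive. They form a compact set on which $S$ and $S'$ are never both optimal. On that set, $t\pi_S\pi_{S'}\to0$ uniformly as $t\to\infty$. The negative part of the double sum therefore vanishes uniformly in the limit.

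Integration by parts gives $E_\epsilon[\psi\operatorname{div}F]=E_\epsilon\langle F,\psi\epsilon-\nabla\psi\rangle$. The optimal set is unique almost everywhere, because each $H_S-H_{S'}$ is a nonzero polynomial for almost every $X$. Let $t\to\infty$ and use dominated convergence. ∎

### Proof of Lemma 5.1

By (5.1) and Lemma 3.1(b),
$$H^{-i}(b^{(i)})\le\min H\le\|\epsilon\|^2-c\delta n\le\|\epsilon_{-i}\|^2 .$$
Lemma 3.1(a) then shows that, with probability $1-o(1)$, all the $b^{(i)}$ lie in the deterministic set $\mathcal B$.

For $h\in\mathbb R^p$, define
$$\Psi_i(h)=\max_{b\in\mathcal B}\big\{2\chi^{-1/2}h^T(b-\beta)-H^{-i}(b)\big\},$$
and let $b_h$ be a maximizer, chosen without using row $i$. Define $\Psi$ in the same way with $H$ in place of $H^{-i}$. Let $h\sim N(0,I_p/n)$ be independent of the data, and put
$$R_i=\max_\pm\big(\Psi_i(\pm x_i)-E_h\Psi_i(h)\big)_++E_h(y_i-x_i^Tb_h)^2 .$$
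The function $\Psi_i$ is $C\sqrt n$-Lipschitz and independent of row $i$. So the first term is uniformly sub-Gaussian. Given $h$ and the other rows, $y_i-x_i^Tb_h$ is centered normal with variance at most $2$. Thus $R_i$ has bounded moments.

We have $\Psi_i(h)\le\Psi(h)+(y_i-x_i^Tb_h)^2$. By (2.1), $\|b-b'\|^2\le2\|X(b-b')\|^2$ on $\mathcal B$. The Sudakov–Fernique inequality, with $\omega\sim N(0,2I_n/(\chi n))$, gives
$$E_h\Psi(h)\le E_\omega\max_b\big\{2\langle\omega,X(b-\beta)\rangle-H(b;y)\big\}=2\Gamma_{2/\chi}-\min H .$$
Combining these bounds,
$$2\chi^{-1/2}|x_i^T(b^{(i)}-\beta)|\le\max_\pm\Psi_i(\pm x_i)+H^{-i}(b^{(i)})\le2\Gamma_{2/\chi}+R_i .$$
By Lemma 3.2, $\Gamma_{2/\chi}\le\lambda$ with probability at least $1-C/\lambda$. Since $e_i-\epsilon_i=-x_i^T(b^{(i)}-\beta)$, the lemma follows. ∎
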